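\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Assumptions}{Assumptions}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the propagation properties of flux-saturated diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Calvo's theorems on supports and discontinuity fronts for equations of the form $u_t=\Div(\varphi(u)\psi(\nabla u/u))$, where $\psi$ saturates at infinity. For linear $\varphi$ we obtain an explicit lower bound for entropy solutions in terms of the associated transport cost. This single bound yields: 1) the exact spreading rate of the support, 2) positivity inside it, 3) persistence of discontinuous interfaces. It follows directly from the entropy inequalities, with no appeal to a comparison principle, and it requires neither isotropy of $\psi$ nor any control of its derivatives.
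\end{abstract}

\section{Introduction}

This note deals with the degenerate parabolic equations
\begin{equation}\label{general}
u_t=\Div\big(\varphi(u)\,\psi(L\nabla u/u)\big)
\end{equation}
and especially with the homogeneous case
\begin{equation}\label{homog}
u_t=\Div\big(s\,u\,\psi(L\nabla u/u)\big).
\end{equation}
Here $s,L>0$, and $\psi=\nabla\Phi$ is a monotone field that behaves like $\xi/|\xi|$ for large $|\xi|$. The choice $\psi(\xi)=\xi/\sqrt{1+|\xi|^2}$ in \eqref{homog} gives the relativistic heat equation, proposed by Rosenau \cite{Rosenau} and related to optimal transport by Brenier \cite{Brenier}. Its well-posedness in the class of entropy solutions was established in \cite{ACM}, its supports were studied in \cite{ACMM}, and its jumps in \cite{Caselles}. Calvo \cite{Calvo} extended this picture to general $\psi$. His two main theorems show, under suitable hypotheses, that:
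\begin{enumerate}
\item For \eqref{general}, supports spread at finite speed, and the entropy conditions determine the flux at a jump and the speed of the jump.
\item Equation \eqref{homog} is associated with a transport cost having bounded domain. Supports spread exactly at speed $s$, solutions are positive inside them, and in dimension one discontinuous interfaces persist.
\end{enumerate}

The results on supports in \cite{Calvo} rely on the comparison principle of \cite{ACMM}. They require a family of super-solutions, a criterion for being an entropy sub-solution, and three families of sub-solutions, each with its own asymptotic analysis of $D\psi$. The later works known to us also proceed by comparison. Giacomelli \cite{Giacomelli} proves finite speed of propagation for more general fluxes. Giacomelli, Moll and Petitta \cite{GMP} streamline the proof of the comparison principle, still by doubling the space and time variables. Calvo, Marigonda and Orlandi \cite{CMO} treat anisotropic saturation, and find the exact support for fluxes built from a quadratic form under an additional decay condition.

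Our aim is to prove both theorems of \cite{Calvo} by a shorter route. The main observation is that the transport cost itself provides the barrier. Let $s=L=1$, let $\Phi^*$ be the convex conjugate of $\Phi$, and put
\begin{equation}\label{barrier}
W(t,x)=\alpha\Big(\frac rR\Big)^{d}\exp\Big(-R\,\Phi^*\Big(\frac xR\Big)\Big),\qquad |x|<R:=r+t .
\end{equation}
Then $\psi(\nabla W/W)=-x/R$ whatever $\psi$ is, so $W$ is a sub-solution by a one-line computation. Since \eqref{homog} is homogeneous, a solution $u$ can be compared with $W$ by testing the entropy inequality for $\lambda u$ with a function of $\lambda W$ and integrating in $\lambda$. The upper bound on the support needs only one test function, and the analysis of jumps reduces to one formula for the entropy production.

Several ingredients are borrowed. The identification of the cost with $\Phi^*$ is in \cite{Brenier,Calvo}, and our treatment of its domain is essentially that of \cite{CMO}. The exponent in \eqref{barrier} is the Hopf--Lax solution of $w_t=\Phi(\nabla w)$; see \cite{Evans}. The comparison argument combines Minty's use of monotonicity \cite{Minty} with an integration over levels, as in \cite{Kruzhkov,LPT}, and the quantity it controls is a relative entropy in the sense of \cite{MMP}. The upper bound is the classical cone of dependence argument \cite{Kruzhkov}. Isolating the jump part of the entropy inequalities is due to Caselles \cite{Caselles}, and we read that part as Oleinik's chord condition \cite{Oleinik}. We are not aware of an earlier use of \eqref{barrier} for these equations.

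The paper is organized as follows. Section \ref{main} contains the assumptions, the two theorems and some examples. Section \ref{entropy} recalls the notion of entropy solution. Sections \ref{cost}, \ref{support} and \ref{jumps} give the proofs concerning the cost, the support and the jumps, respectively.

We write $Q_T=(0,T)\times\R^d$. The open ball is $B(x,r)$, with the convention $B(x,0)=\{x\}$. The symbols $\oplus$, $cl$ and $\supp$ stand for Minkowski sum, closure and essential support. For a $BV$ function, $\nabla u$ is the density of the absolutely continuous part of $Du$, $D^su$ is the singular part and $J_u$ is the jump set \cite{AFP}.

\section{Assumptions and main results}\label{main}

Throughout, solutions are non-negative and bounded; this is the setting in which the entropy inequalities and the traces of the flux are defined. Rescaling both $x$ and $t$ by $L$ leaves speeds unchanged, so we take $L=1$ unless it is displayed.

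\begin{Assumptions}\label{as}
\leavevmode
\begin{enumerate}
\item $\psi=\nabla\Phi$, where $\Phi\in C^1(\R^d)$ is convex and even, and $\Phi(0)=0$.
\item $|\psi(\xi)-\xi/|\xi||\to0$ as $|\xi|\to\infty$.
\item $\varphi:[0,\infty)\to[0,\infty)$ is locally Lipschitz and $\varphi(0)=0$.
\end{enumerate}
\end{Assumptions}

These conditions are implied by those of \cite{Calvo}, where $\psi$ is in addition $C^1$ with a decay condition on $D\psi$.

\begin{Lemma}\label{psi}
The field $\psi$ is odd and monotone, $\psi(\xi)\cdot\xi\ge0$, and $|\psi|\le1$.
\end{Lemma}
\begin{proof}
The first three properties hold because $\Phi$ is convex and even. For any unit vector $e$, monotonicity gives $\psi(\xi)\cdot e\le\lim_{\tau\to\infty}\psi(\xi+\tau e)\cdot e=1$.
\end{proof}

We denote the flux by $\z=\varphi(u)\psi(\nabla u/u)$, with $\z=0$ where $u=0$. Thus $|\z|\le\varphi(u)$. At a jump, $u^+>u^-\ge0$ are the traces of $u$, the normal $\nu^{J_{u(t)}}$ points towards $u^+$, and $\z^\pm=[\z\cdot\nu^{J_{u(t)}}]_\pm$ are the normal traces of $\z(t)$. If $(\nu_t,\nu_x)$ is the space-time unit normal with the same orientation, the speed of the jump is $\vv=\nu_t/|\nu_x|$.

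The next two statements contain Theorems 1 and 2 of \cite{Calvo} (in the numbering of the arXiv version).

\begin{Theorem}\label{T1}
Under Assumptions \ref{as}, equation \eqref{general} has the following properties.
\begin{enumerate}
\item \emph{(Discontinuities.)} Let $\varphi$ be convex. Let $u\in C([0,T];L^1(\R^d))\cap BV_{loc}(Q_T)$ be a distributional solution whose spatial derivative has no Cantor part. Then $u$ satisfies the entropy conditions if and only if, for a.e.\ $t$,
\begin{equation}\label{traces}
\z^+=\varphi(u^+)\quad\mbox{and}\quad\z^-=\varphi(u^-)\qquad\HH^{d-1}\mbox{-a.e. on }J_{u(t)}.
\end{equation}
In that case $\vv=(\varphi(u^+)-\varphi(u^-))/(u^+-u^-)$.
\item \emph{(Finite speed.)} If $u$ is an entropy solution with compactly supported datum $0\le u_0\in L^\infty(\R^d)$, then for all $t>0$
\[
\supp u(t)\subset cl\big(\supp u_0\oplus B(0,\theta t)\big),\qquad\theta=\esssup_{[0,\|u_0\|_\infty]}\varphi'.
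\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
Under Assumptions \ref{as}, equation \eqref{homog} has the following properties. In items 2 and 3, $u$ is an entropy solution with compactly supported datum $0\le u_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item \emph{(Cost function.)} There is a convex cost $k\ge0$, finite for $|v|<s$ and equal to $+\infty$ for $|v|>s$, for which \eqref{homog} is the optimal transport equation \eqref{jko} below.
\item \emph{(Exact support and positivity.)} Assume that $\supp u_0=cl(C)$, where $C$ is open and $u_0$ is bounded away from zero on each compact subset of $C$. Then
\[
\supp u(t)=cl\big(\supp u_0\oplus B(0,st)\big)\quad\mbox{for all }t\ge0 .
\]
For $t>0$, $u(t)$ is positive a.e.\ in its support, and it is bounded away from zero on each compact subset of $\supp u_0\oplus B(0,st)$.
\item \emph{(Persistence of discontinuous interfaces.)} Let $d=1$, $\supp u_0\subset[a,b]$, and $u_0\ge\alpha>0$ on $(b-\epsilon,b)$ for some $\epsilon>0$. Assume that
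\begin{equation}\label{kappa}
\kappa:=\int_0^\infty(1-\psi(w))\,dw<\infty .
\end{equation}
Then, for every $t>0$, $u(t)$ is bounded away from zero on $(b-\epsilon-st,b+st)$. In particular its left trace at $b+st$ is strictly positive. The same holds at the left end of the support.
\end{enumerate}
\end{Theorem}

In \cite{Calvo}, item 2 is proved for $d>1$ only when $\psi(\xi)=\xi g(|\xi|)$ and $w^2g'(w)\to-1$. Item 3 is proved there under conditions which include $\psi'(w)=O(w^{-2-\delta})$ for some $\delta>0$. This gives $1-\psi(w)=O(w^{-1-\delta})$, and hence \eqref{kappa}. The existence of the trace in item 3 is checked in Remark \ref{bv}.

\subsection{Examples}
Let $s=1$, and recall that $R=r+t$ in \eqref{barrier}.
\begin{enumerate}
\item For the relativistic heat equation, $\Phi^*(y)=1-\sqrt{1-|y|^2}$. The barrier is $\alpha(r/R)^d\exp(\sqrt{R^2-|x|^2}-R)$, which jumps at $|x|=R$.
\item For Wilson's model $\psi(\xi)=\xi/(1+|\xi|)$, one has $\Phi^*(y)=-|y|-\log(1-|y|)$. The barrier is $\alpha(r/R)^de^{|x|}(1-|x|/R)^R$, which vanishes at $|x|=R$.
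\item If $d=1$ and $1-\psi(w)\sim1/(w\log^2w)$ as $w\to\infty$, then \eqref{kappa} holds, although the corresponding hypothesis of \cite{Calvo} does not.
\end{enumerate}

\section{A summary on entropy solutions}\label{entropy}

For $0<a<b$ let $T_{a,b}(w)=\max\{a,\min\{b,w\}\}$, and let $\mathcal T^+$ consist of the functions $T_{a,b}-l$ with $l\le a$. We write $J_p(w)=\int_0^wp$. When all the truncations $T_{a,b}(u(t))$ are locally of bounded variation, $\nabla u$ is defined on $\{u>0\}$ by $\nabla T_{a,b}(u)=\chi_{\{a<u<b\}}\nabla u$. For $p=S_1S_2$ with $S_1,S_2\in\mathcal T^+$ we then have, at time $t$, the non-negative measure
\[
h_p(u)=\z\cdot\nabla p(u)\,dx+|D^sJ_{\varphi p'}(u)| .
\]
This is the measure denoted by $h_{S_1}(u,DS_2(u))+h_{S_2}(u,DS_1(u))$ in \cite{ACM,Calvo}, written out for a dissipation with recession function $\varphi(u)|\xi|$; see \cite[Section 2]{GMP}.

\begin{Definition}
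A bounded function $0\le u\in C([0,T];L^1(\R^d))$ is an \emph{entropy solution} of \eqref{general} with datum $u(0)$ if $T_{a,b}(u)-a\in L^1_{loc,w}(0,T;BV(\R^d))$ for all $0<a<b$, if $u_t=\Div\z$ in $\mathcal D'(Q_T)$, and if the \emph{entropy conditions}
\begin{equation}\label{ent}
\partial_tJ_p(u)+h_p(u)\,dt\le\Div(p(u)\z)\quad\mbox{in }\mathcal D'(Q_T)
\end{equation}
hold for all $p=S_1S_2$ with $S_1,S_2\in\mathcal T^+$. (The subscript $w$ indicates weak$^*$ measurability.)
\end{Definition}

We may choose $S_2=1$ on the range of $u$, and we may add to \eqref{ent} any multiple of the equation. Hence \eqref{ent} holds for $p=T_{a,b}-l$ with any $l\in\R$.

We will also use the following consequence of mollification. An inequality $\partial_tE\le\Div\A+g$, with $\A,g$ locally bounded and $E\in C([0,T];L^1_{loc})$, can be tested with non-negative, compactly supported Lipschitz functions and integrated from $t=0$ to any $\tau\le T$.

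Existence and uniqueness of entropy solutions \cite{ACM,Calvo} are the background against which the theorems of \cite{Calvo} are stated. Our arguments apply to any entropy solution, and that theory is used only at the end of Remark \ref{bv}.

\section{The cost function}\label{cost}

The minimization scheme of \cite{JKO}, with cost $k$ and entropy $\int F(u)$, leads formally \cite{Brenier} to
\begin{equation}\label{jko}
u_t=\Div\big(u\,\nabla k^*(\nabla F'(u))\big).
\end{equation}
As in \cite{Calvo}, we take $F(w)=L(w\log w-w)$.

\begin{Lemma}\label{conj}
The convex function $\Phi^*(y)=\sup_\xi\{\xi\cdot y-\Phi(\xi)\}$ is non-negative, finite and locally Lipschitz for $|y|<1$, and infinite for $|y|>1$. Moreover
\begin{equation}\label{inverse}
\psi(\nabla\Phi^*(y))=y\quad\mbox{for a.e. }y\in B(0,1).
\end{equation}
If $d=1$, then $\Phi^*\le\kappa$ on $[-1,1]$.
\end{Lemma}
\begin{proof}
Taking $\xi=0$ shows that $\Phi^*\ge0$. By Lemma \ref{psi} and Assumptions \ref{as},
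\[
0\le|\xi|-\Phi(\xi)=\int_0^{|\xi|}\big(1-\psi(we)\cdot e\big)\,dw=o(|\xi|),\qquad e=\xi/|\xi| .
\]
This gives the last assertion. It also shows that the supremum is infinite if $|y|>1$ and is attained if $|y|<1$. Being finite and convex in $B(0,1)$, $\Phi^*$ is locally Lipschitz and a.e.\ differentiable there. A maximizer $\xi$ satisfies $\psi(\xi)=y$ and is a subgradient of $\Phi^*$ at $y$, which gives \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.1]
Let $k(v)=s\Phi^*(v/s)$, the conjugate of $s\Phi$. Its sign and domain are given by Lemma \ref{conj}. By the Fenchel--Moreau theorem $k^*=s\Phi$, so $\nabla k^*(\nabla F'(u))=s\psi(L\nabla u/u)$.
\end{proof}

\section{Propagation of the support}\label{support}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{T1}.2]
Since $|\z|\le\varphi(u)\le Cu$, the flux is integrable on $Q_T$, and spatial cut-offs can be removed from bounded Lipschitz test functions. For $a>\|u_0\|_\infty$ and $p=T_{a,2a}-a$, inequality \eqref{ent} gives $\int J_p(u(t))\le\int J_p(u_0)=0$. Hence $u\le\|u_0\|_\infty$, and so $|\z|\le\theta u$.

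Now let $\phi=\min\{1,\max\{0,\dist(x,\supp u_0)-\theta t\}\}$. Then $\phi_t=-\theta|\nabla\phi|$ a.e.\ and $u_0\phi(0)=0$. The equation yields
\[
\int u(\tau)\phi(\tau)\,dx=\int_0^\tau\!\!\int(u\phi_t-\z\cdot\nabla\phi)\,dx\,dt\le0 .
\]
Thus $u(\tau)=0$ a.e.\ on $\{\dist(\cdot,\supp u_0)>\theta\tau\}$.
\end{proof}

\subsection{The lower bound}

\begin{Proposition}\label{lower}
Let $u$ be an entropy solution of \eqref{homog} with $u_0\ge\alpha>0$ on $B(x_0,r)$. Then, for every $t\ge0$ and with $R=r+st$,
\begin{equation}\label{bound}
u(t,x)\ge\alpha\Big(\frac rR\Big)^d\exp\Big(-R\,\Phi^*\Big(\frac{x-x_0}R\Big)\Big)\quad\mbox{for a.e. }x\in B(x_0,R).
\end{equation}
\end{Proposition}

\begin{proof}
We may assume that $x_0=0$ and, rescaling time, that $s=1$. Write $\z=uV$, where $V=\psi(\nabla u/u)$ on $\{u>0\}$ and $V=0$ elsewhere. Put $y=x/R$. We work in the cone $\{|y|<1\}$.

\medskip\noindent\emph{Step 1: the barrier.}
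The function $W$ in \eqref{barrier} is locally Lipschitz in the cone, and $0<W\le\alpha$. Let
\[
q=\nabla W/W=-\nabla\Phi^*(y),\qquad\beta=-x/R .
\]
By \eqref{inverse}, the oddness of $\psi$ and $\Phi^*\ge0$, we have a.e.
\begin{equation}\label{sub}
\psi(q)=\beta,\qquad\frac{W_t}W=-\frac dR-\Phi^*(y)+y\cdot\nabla\Phi^*(y)\le\Div\beta+\beta\cdot q .
\end{equation}

\medskip\noindent\emph{Step 2: the entropy inequality for $\lambda u$.}
Define $\eta$ on $[0,\infty)$ by $\eta'=T_{1,2}-2$ and $\eta(2)=0$. It is positive on $[0,2)$ and vanishes on $[2,\infty)$. For $\lambda>0$, let a dot denote $\lambda\partial_\lambda$, and put
\[
E=\eta(\lambda u),\qquad G=\dot E-E=\tfrac12\big(T_{1,2}(\lambda u)^2-4\big).
\]
Then $-1\le\dot E=\lambda u\,\eta'(\lambda u)\le0$. Also $\dot G=(\lambda u)^2\chi_{\{1<\lambda u<2\}}$ and $\nabla G=\dot G\,\nabla u/u$. Inequality \eqref{ent} for $p=T_{1/\lambda,2/\lambda}-2/\lambda$, multiplied by $\lambda^2$, reads
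\begin{equation}\label{entl}
\partial_tE+V\cdot\nabla G+|D^sG|\le\Div(\dot EV).
\end{equation}
Monotonicity of $\psi$ and \eqref{sub} give $(V-\beta)\cdot(\nabla u/u-q)\ge0$ a.e.\ on $\{u>0\}$. Since moreover $|\beta|\le1$,
\[
V\cdot\nabla G+|D^sG|\ge\beta\cdot DG+\dot G\,q\cdot(V-\beta).
\]
Writing $\beta\cdot DG=\Div(G\beta)-G\Div\beta$, we obtain in the cone
\begin{equation}\label{lin}
\partial_tE\le\Div\big(E\beta+\dot E(V-\beta)\big)+G\Div\beta-\dot G\,q\cdot(V-\beta).
\end{equation}

\medskip\noindent\emph{Step 3: the test function.}
Fix a non-decreasing $C^1$ function $\rho$ which is $0$ on $[0,2]$, positive on $(2,\infty)$, and $1$ on $[3,\infty)$. For $0<\varepsilon<1/2$ let
\[
P=\rho(\lambda W),\qquad\zeta=T_{1,2}\Big(\frac{1-|y|}\varepsilon\Big)-1 .
\]
Note that
\begin{equation}\label{detect}
EP>0\quad\mbox{if and only if}\quad\lambda u<2<\lambda W .
\end{equation}
In particular $EP=0$ at $t=0$. From \eqref{sub}, $\dot P\ge0$ and the fact that $\zeta$ depends only on $y$, we get
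\[
\nabla P=\dot Pq,\qquad P_t-\beta\cdot\nabla P\le\dot P\Div\beta,\qquad\zeta_t-\beta\cdot\nabla\zeta=0 .
\]
Testing \eqref{lin} with $\zeta P$ on $[0,\tau]$ therefore gives
\begin{equation}\label{tested}
\begin{split}
\int\zeta EP\,dx\Big|_{t=\tau}\le{}&\int_0^\tau\!\!\int\zeta\Big[(E\dot P+GP)\Div\beta-(\dot E\dot P+\dot GP)\,q\cdot(V-\beta)\Big]dx\,dt\\
&+\int_0^\tau\!\!\int|\dot E|\,P\,(V-\beta)\cdot\nabla\zeta\,dx\,dt .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: integration in $\lambda$.}
We integrate \eqref{tested} over $(0,\infty)$ against $d\lambda/\lambda^2$. Fubini's theorem applies, since the integrands are bounded uniformly in $\lambda$ and vanish for $\lambda\le2/\alpha$. Because $G=\dot E-E$,
\[
\frac{E\dot P+GP}{\lambda^2}=\partial_\lambda\Big(\frac{EP}\lambda\Big),\qquad
\frac{\dot E\dot P+\dot GP}{\lambda^2}=\partial_\lambda\Big(\frac{\dot EP}\lambda\Big).
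\]
The functions $EP/\lambda$ and $\dot EP/\lambda$ are Lipschitz in $\lambda$, vanish for small $\lambda$, and tend to zero as $\lambda\to\infty$. As $\zeta,\beta,q,V$ do not depend on $\lambda$, the first term on the right of \eqref{tested} integrates to zero.

For the second term, $\nabla\zeta=-|\nabla\zeta|\,y/|y|$, $\beta=-y$ and $|V|\le1$ imply
\[
(V-\beta)\cdot\nabla\zeta\le(1-|y|)\,|\nabla\zeta|\le\frac2r\,\chi_{\{1-2\varepsilon<|y|<1\}} .
\]
Also $\int_0^\infty|\dot E|P\,d\lambda/\lambda^2\le\int_{2/\alpha}^\infty d\lambda/\lambda^2=\alpha/2$. So this term contributes at most $C\varepsilon$. Letting $\varepsilon\to0$, we conclude that at time $\tau$ we have $EP=0$ for a.e.\ $(x,\lambda)\in B(0,R)\times(0,\infty)$. By \eqref{detect}, $u(\tau)\ge W(\tau)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.2]
Let $t>0$ and $\dist(x,\supp u_0)<st$. Choose $x_0\in C$ with $|x-x_0|<st$, and a ball $B(x_0,r)$ on which $u_0$ is bounded away from zero. By \eqref{bound} and Lemma \ref{conj}, $u(t)$ is bounded away from zero near $x$. Together with Theorem \ref{T1}.2, where now $\theta=s$, this determines the support. The remaining points of the support form the set $\{\dist(\cdot,\supp u_0)=st\}$. This set is Lebesgue-null, because the gradient of the distance vanishes a.e.\ on a level set but has modulus one a.e.\ outside $\supp u_0$.
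\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.3]
Apply \eqref{bound} with $r=\epsilon/2$ and $x_0=b-r$. Since $\Phi^*\le\kappa$ on $[-1,1]$,
\[
u(t,x)\ge\frac{\alpha r}{r+st}\,e^{-\kappa(r+st)}\quad\mbox{for a.e. }x\in(b-\epsilon-st,\,b+st).
\]
The left end is treated in the same way.
\end{proof}

\begin{Remark}[Existence of the trace]\label{bv}
The last bound holds for every $t$ and needs no regularity of $u(t)$. For completeness we check that $u(t)\in BV$, so that the trace is a true limit. Let $s=1$ and let $B$ be a ball containing $\supp u(t)$ for all $t\le T$. Test \eqref{entl} with a cut-off equal to one near $cl(B)$. Using $\psi(\xi)\cdot\xi\ge|\xi|/2-C$ and $\dot G\le4\chi_B$, we get $\int_0^T|DG|(\R^d)\,dt\le C'$ with $C'$ independent of $\lambda$. Since $|DT_{1,2}(\lambda u)|\le|DG|$, this gives
\[
\int_0^T|DT_{a,2a}(u)|(\R^d)\,dt\le C'a\quad\mbox{for all }a>0 .
\]
Summing over $a=2^{-j}\|u\|_\infty$, $j\ge1$, shows that $u(t)\in BV(\R^d)$ for a.e.\ $t$. In the well-posed setting of \cite{ACM,Calvo}, the $L^1$ distance between two entropy solutions is non-increasing in time. Applied to $u$ and its spatial translates, this extends the conclusion to every $t>0$.
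\end{Remark}

\section{Rankine--Hugoniot relations}\label{jumps}

Besides the chain rule in $BV$ \cite[Section 3.10]{AFP}, we use two general facts.

\medskip\noindent\textbf{(A)} \emph{Divergence-measure fields} (\cite{CF}; \cite[Section 2, Proposition 3.1 and Theorem 3.3]{CDC}). Let $\A$ be a bounded field on an open subset of $\R^N$ whose divergence is a Radon measure, and let $f\in BV_{loc}\cap L^\infty$ have precise representative $f^*$. Then $|\Div\A|\ll\HH^{N-1}$. On an oriented countably $\HH^{N-1}$-rectifiable set $\Sigma$, the field has normal traces $\A^\pm$ with
\[
|\A^\pm|\le\|\A\|_\infty,\qquad\Div\A\res\Sigma=(\A^+-\A^-)\,\HH^{N-1}\res\Sigma .
\]
The divergence of $f\A$ is also a Radon measure, and $(f\A)^\pm=f^\pm\A^\pm$. The measure $\Div(f\A)-f^*\Div\A$ is the weak limit of $\A\cdot\nabla f_\varepsilon$, where $f_\varepsilon$ are the mollifications of $f$, and its absolutely continuous part is $\A\cdot\nabla f$.

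\medskip\noindent\textbf{(B)} \emph{Slicing} (from \cite[Theorems 2.93 and 3.108]{AFP}). If $u\in BV_{loc}(Q_T)$, then $u(t)\in BV_{loc}(\R^d)$ for a.e.\ $t$. The absolutely continuous, jump and Cantor parts of $D_xu$ are the time integrals of those of $Du(t)$. For a.e.\ $t$, the section of $J_u$ at time $t$ coincides with $J_{u(t)}$ up to an $\HH^{d-1}$-null set, with the same traces $u^\pm$ and with $\nu^{J_{u(t)}}=\nu_x/|\nu_x|$. Finally,
\[
\sigma:=|\nu_x|\,\HH^d\res J_u=(\HH^{d-1}\res J_{u(t)})\,dt .
\]

\begin{Lemma}\label{slice}
Let $\A\in L^\infty(Q_T;\R^d)$ be such that $\mu=\Div_x\A$ is a Radon measure. Then $\Div\A(t)$ is a Radon measure for a.e.\ $t$, and $\mu=\Div\A(t)\,dt$.
\end{Lemma}
\begin{proof}
For a ball $B$, an interval $I\Subset(0,T)$ and $\phi\in C_c^\infty(B)$ with $|\phi|\le1$, we have $|\int_I\int\A\cdot\nabla\phi|\le|\mu|(I\times B)$. Divide by $|I|$ and shrink $I$ to a point, for $\phi$ in a countable $C^1$-dense family. This bounds $|\Div\A(t)|(B)$, for a.e.\ $t$, by the density of the absolutely continuous part of $I\mapsto|\mu|(I\times B)$, which is locally integrable. The two measures agree on test functions by Fubini's theorem.
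\end{proof}

\begin{Proposition}\label{production}
Let $u\in BV_{loc}(Q_T)$ be a distributional solution of \eqref{general} whose spatial derivative has no Cantor part. At a jump, let $\ell$ be the affine function with $\ell(u^\pm)=\z^\pm$. Then $\vv=\ell'$ and, for every $p$ as in \eqref{ent},
\begin{equation}\label{prod}
\Div(p(u)\z)-\partial_tJ_p(u)-h_p(u)\,dt=\Big(\int_{u^-}^{u^+}p'(w)\big(\ell(w)-\varphi(w)\big)\,dw\Big)\,\sigma .
\end{equation}
\end{Proposition}
\begin{proof}
The space-time field $(0,\z)$ has divergence $u_t$. By (A), the left side of \eqref{prod} is a Radon measure, and $\Div(p(u)\z)-p(u)^*u_t$ is bounded in modulus by $\|\z\|_\infty|D_xp(u)|$. Outside $J_u$ this bound is absolutely continuous, so there
\[
\Div(p(u)\z)-p(u)^*u_t=\z\cdot\nabla p(u)\,dx\,dt=h_p(u)\,dt .
\]
The chain rule gives $\partial_tJ_p(u)=p(u)^*u_t$ outside $J_u$. Hence the left side of \eqref{prod} is concentrated on $J_u$.

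By Lemma \ref{slice}, (B), and (A) applied at fixed times,
\[
u_t\res J_u=(\z^+-\z^-)\,\sigma,\qquad\Div(p(u)\z)\res J_u=\big(p(u^+)\z^+-p(u^-)\z^-\big)\,\sigma .
\]
On the other hand, $u_t\res J_u=(u^+-u^-)\nu_t\,\HH^d\res J_u$. Thus $(u^+-u^-)\nu_t=(\z^+-\z^-)|\nu_x|$ holds $\HH^d$-a.e.\ on $J_u$, which shows that $\nu_x\ne0$ and $\vv=\ell'$. Consequently
\[
\partial_tJ_p(u)\res J_u=\Big(\int_{u^-}^{u^+}p\,\ell'\Big)\sigma,\qquad(h_p(u)\,dt)\res J_u=\Big(\int_{u^-}^{u^+}p'\varphi\Big)\sigma .
\]
An integration by parts in $w$ gives \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.1]
By \eqref{prod}, the entropy conditions are equivalent to the chord condition
\begin{equation}\label{chord}
\ell\ge\varphi\quad\mbox{on }[u^-,u^+],\qquad\sigma\mbox{-a.e.}
\end{equation}
Indeed, \eqref{chord} is sufficient because $p'\ge0$, and it is necessary because we may take $p=T_{a,b}$ for all rational $0<a<b$.

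Next, for each $\varepsilon>0$ the field $\z(t)/(\varphi(u(t))+\varepsilon)$ has modulus at most one. By (A) its traces $\z^\pm/(\varphi(u^\pm)+\varepsilon)$ obey the same bound, so $\z^\pm\le\varphi(u^\pm)$. Therefore \eqref{chord} implies \eqref{traces}. Conversely, \eqref{traces} says that $\ell$ is the chord of $\varphi$ over $[u^-,u^+]$, and then \eqref{chord} holds because $\varphi$ is convex. The speed $\vv=\ell'$ is the slope of this chord.
\end{proof}

\end{document}
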